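\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}
\numberwithin{thrm}{subsection}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thrm]{Remark}

\newcommand{\length}{\operatorname{length}}

\begin{document}

\title[An isoperimetric proof of the barcode bound]{An isoperimetric proof of the barcode bound for Laplace eigenfunctions on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I.~Polterovich, L.~Polterovich and V.~Stojisavljevi\'c estimated the weighted length of the barcode of a function on a compact surface in terms of its Laplacian. We give a short, self-contained proof of their theorem, based on Green's formula and the isoperimetric inequality. It needs neither the curvature of level curves nor elliptic estimates, and it gives an explicit constant.
\end{abstract}

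\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{Laplace eigenfunctions and their oscillation}
Let $(M,g)$ be a compact connected Riemannian surface, possibly with boundary. We write $\sigma$ for the area, $\|\cdot\|$ for the norm in $L^2(M,\sigma)$ and $\Delta$ for the Laplace--Beltrami operator. An eigenvalue of $\Delta$ limits how much the corresponding eigenfunction can oscillate. I.~Polterovich, L.~Polterovich and Stojisavljevi\'c \cite{PPS} found a form of this principle which also holds for linear combinations: the barcode of a normalized combination of eigenfunctions with eigenvalues at most $\lambda$ has total length $O(\lambda+1)$.

Their proof passes through the Banach indicatrix, that is, the number of components of a level set, whose study on surfaces goes back to Kronrod \cite{Kr}. A homological argument with several cases compares the barcode with the indicatrix. The indicatrix is then estimated by a theorem of L.~Polterovich and Sodin \cite[Theorem 1.5]{PS}. To prove that theorem, one lifts the level curves to the unit circle bundle, shows that the lifts are not contractible, compares their lengths with the systole of the Sasaki metric, and controls the resulting Hessian term by the elliptic $W^{2,2}$ estimate. The book \cite[Section 6.4]{PRSZ} gives a shorter account for the flat torus, again through the indicatrix. The multiscale method of \cite{BPPPSS} works in all dimensions. However, on a surface the $W^{2,2}$ case of \cite[Theorem 1.12]{BPPPSS} bounds the number of bars longer than $\delta$ only by $O(1/\delta)$, which does not control their total length.

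In this note we count the regions cut out by a level set, rather than its curves. The comparison with the barcode then takes one exact sequence. Moreover, Green's formula on each region produces $\Delta f$ directly, so that the Hessian never appears.

\subsection{Persistence modules and barcodes}
Homology is taken with real coefficients, and $b_j$ denotes the $j$-th Betti number. If $\partial M\neq\emptyset$, Morse functions are required to vanish on $\partial M$ and to have $0$ as a regular value.

For a Morse function $h$, the spaces $H_*(\{h<t\})$, $t\in\mathbb R$, and the maps induced by inclusions form a \emph{persistence module}. It splits into a finite direct sum of interval modules, see \cite{PRSZ}. The summand attached to an interval $I$ is $\mathbb R$ for $t\in I$ and zero otherwise, with identity maps within $I$. These intervals, listed with multiplicity, are the \emph{bars} of $h$, and together they form its \emph{barcode}. Every finite bar lies in $(\min h,\max h]$.

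\subsection{The weighted length of a barcode}
We recall the definitions of \cite[Section 1.3]{PPS}. Fix a non-negative $u\in C(\mathbb R)$. For a Morse function $h$, put $I_0=(\min h,\max h]$ if $M$ is closed and $I_0=(\min h,0]$ otherwise. List the finite bars as $I_1,I_2,\dots$ in non-increasing order of $\int_{I_i}u$, and continue the list with empty intervals. Set
$$
\Phi_{u,k}(h)=\sum_{i=0}^k\int_{I_i}u(t)\,dt,\qquad
\Phi_u(h)=\sum_{i\geq 0}\int_{I_i}u(t)\,dt.
$$
For a continuous $f$ vanishing on $\partial M$, take Morse functions $h_n$ converging to $f$ uniformly and set
\begin{equation}\label{def}
\Phi_u(f)=\lim_{k\to\infty}\lim_{n\to\infty}\Phi_{u,k}(h_n).
\end{equation}
The result does not depend on the sequence. Our argument does not use this fact, since it applies to every such sequence, including the constant one when $f$ is Morse.

\subsection{Main results}
Let $\mathcal F_\lambda$ consist of the smooth functions $f$ with $f|_{\partial M}=0$, $\|f\|=1$ and $\|\Delta f\|\le\lambda$. The main theorem of \cite{PPS} reads as follows.

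\begin{thrm}[{\cite[Theorem 1.4.1]{PPS}}]\label{original}
Let $M$ be orientable. There is a constant $\kappa_g>0$, depending only on $(M,g)$, such that
$$\Phi_u(f)\le\kappa_g(\lambda+1)\|u\circ f\|$$
for all $\lambda>0$, all $f\in\mathcal F_\lambda$ and all non-negative $u\in C(\mathbb R)$.
\end{thrm}

We express $\kappa_g$ through an isoperimetric constant. Call $\Omega\subset M$ \emph{admissible} if it is the interior of a smooth compact subsurface of $M\setminus\partial M$ and, in case $M$ is closed, $\sigma(\Omega)\le\sigma(M)/2$. The next lemma is classical; an elementary proof is included in subsection \ref{proof-iso}.

\begin{lem}\label{iso}
There is $c_g>0$ such that $\length(\partial\Omega)^2\ge c_g\,\sigma(\Omega)$ for every admissible $\Omega$.
\end{lem}

Put $q=\max\{1,b_0(\partial M)\}$.

\begin{thrm}\label{main}
Whether or not $M$ is orientable, every smooth $f$ vanishing on $\partial M$ and every non-negative $u\in C(\mathbb R)$ satisfy
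\begin{equation}\label{bound}
\Phi_u(f)\le\frac{4(q+1)}{c_g}\,\|\Delta f\|\,\|u\circ f\|.
\end{equation}
\end{thrm}

Theorem \ref{original} follows at once, with $\kappa_g=4(q+1)/c_g$.

\begin{rem}
For a Euclidean plane domain one may take $c_g=4\pi$. The constant in \eqref{bound} is then $(q+1)/\pi$, whatever the shape of the boundary.
\end{rem}

\begin{rem}
The individual tools below are known. The combination of Green's formula with the Cauchy--Schwarz and isoperimetric inequalities on a level set is the method of Maz'ya \cite{Ma} and Talenti \cite{Ta}. Lemma \ref{max} is the maximal inequality of Hardy--Littlewood \cite{HL} and Doob \cite{Do}, with its usual proof. Subsection \ref{proof-top} uses the interleaving of sublevel sets as in \cite{CEH1}, and the standard relation between sublevel and superlevel sets, cf.\ \cite{CEH2}.

The closest earlier argument that we know is the second proof in \cite[Section 2]{PS}, see also \cite{Po}. There an estimate on each nodal domain of $f$ is summed over these disjoint domains, which bounds the sum of the nodal extrema. To capture the whole barcode one needs the nodal domains of $f-t$ for all $t$, and these overlap. Our observation is that they form two nested families, so that the maximal inequality can take the place of disjointness.
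\end{rem}

\section{Barcodes and nodal domains}

\subsection{A topological bound and a maximal inequality}
Fix $f$ and $u$ as in Theorem \ref{main}. Call $t$ a \emph{regular level} if it is a non-zero regular value of $f$ and $\min f<t<\max f$. By Sard's theorem, the regular levels form an open set of full measure in $(\min f,\max f)$. For a regular level $t$, the set $f^{-1}(t)$ is a finite union of disjoint smooth circles in $M\setminus\partial M$. Let
$$m(t)=b_0(\{f<t\})+b_0(\{f>t\})$$
be the number of components of its complement, the \emph{nodal domains} of $f-t$. This is a locally constant function of the regular level $t$.

\begin{prop}\label{top}
We have $\displaystyle \Phi_u(f)\le\int_{\min f}^{\max f}u(t)\,m(t)\,dt$.
\end{prop}

Call a family of sets \emph{nested} if, whenever two of its members intersect, one contains the other. Write $\varphi_\Omega=\sigma(\Omega)^{-1}\int_\Omega\varphi\,d\sigma$ for the mean of $\varphi$ over $\Omega$.

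\begin{lem}\label{max}
Let $\mathcal D$ be a nested family of non-empty open sets covering $M$, and let $\varphi\ge0$ be continuous on $M$. Then the function
$$\varphi^*(x)=\sup\{\varphi_\Omega:\ x\in\Omega\in\mathcal D\}$$
is Borel measurable and $\|\varphi^*\|\le2\|\varphi\|$.
\end{lem}

These two statements are proved in subsections \ref{proof-top} and \ref{proof-max}. We first show how they give the theorem.

\subsection{Proof of Theorem \ref{main}}
Put $\varphi=|\Delta f|$. The components of all the sets $\{f<\tau\}$, $\tau\in\mathbb R$, form a nested family, and so do the components of all the sets $\{f>\tau\}$. Let $\varphi^*_-$ and $\varphi^*_+$ be the corresponding functions from Lemma \ref{max}.

Let $t$ be a regular level and $\Omega$ an admissible component of $\{f<t\}$. The outward normal derivative of $f$ equals $|\nabla f|$ on all of $\partial\Omega$. Lemma \ref{iso}, the Cauchy--Schwarz inequality and Green's formula therefore give
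\begin{equation}\label{green}
c_g\,\sigma(\Omega)\le\length(\partial\Omega)^2
\le\int_{\partial\Omega}|\nabla f|\,ds\int_{\partial\Omega}\frac{ds}{|\nabla f|}
\le\int_\Omega\varphi\,d\sigma\int_{\partial\Omega}\frac{ds}{|\nabla f|}.
\end{equation}
As $\tau\downarrow t$, the component of $\{f<\tau\}$ containing $\overline\Omega$ decreases to $\overline\Omega$, because $t$ is regular. Hence $\varphi_\Omega\le\varphi^*_-$ at every point of $\partial\Omega$. Dividing \eqref{green} by $\sigma(\Omega)$, we get
\begin{equation}\label{one}
c_g\le\int_{\partial\Omega}\frac{\varphi^*_-}{|\nabla f|}\,ds.
\end{equation}
Replacing $f$ by $-f$ gives the same inequality, with $\varphi^*_+$, for the admissible components of $\{f>t\}$.

At most $q$ nodal domains of $f-t$ are not admissible, and at least one is admissible. Indeed, if $M$ is closed, there are at least two domains, and at most one has more than half of the area. Otherwise each of the $q$ boundary circles lies in a single domain, and one of the non-empty sets $\{f<t\}$, $\{f>t\}$ misses $\partial M$. Thus at least $m(t)/(q+1)$ domains are admissible. Each circle of $f^{-1}(t)$ borders one domain of each sign, so summing \eqref{one} over the admissible domains yields
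$$
\frac{c_g}{q+1}\,m(t)\le\int_{f^{-1}(t)}\frac{\varphi^*_-+\varphi^*_+}{|\nabla f|}\,ds.
$$
Multiply by $u(t)$ and integrate over the regular levels. By the coarea formula, the Cauchy--Schwarz inequality and Lemma \ref{max},
\begin{equation}\label{nodal}
\frac{c_g}{q+1}\int_{\min f}^{\max f}u(t)\,m(t)\,dt
\le\int_M(u\circ f)(\varphi^*_-+\varphi^*_+)\,d\sigma
\le4\,\|u\circ f\|\,\|\Delta f\|.
\end{equation}
Together with Proposition \ref{top}, this is \eqref{bound}. \qed

\begin{rem}
Inequality \eqref{nodal} also reproves \cite[Theorem 1.5]{PS}. The nodal domains of $f-t$ and the circles of $f^{-1}(t)$ are the vertices and edges of a connected graph, whose first Betti number is at most $b_1(M)$. Hence the Banach indicatrix is at most $m(t)-1+b_1(M)\le(1+b_1(M))\,m(t)$.
\end{rem}

\subsection{Proof of Proposition \ref{top}}\label{proof-top}
Put $X_t=\{f\le t\}$ and $Y_t=\{f\ge t\}$, and let $K_t$ be the kernel of $H_*(X_t)\to H_*(M)$. If $t\notin[\min f,\max f]$, then $K_t=0$.

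Let $t$ be a regular level. In degree $0$, the space $K_t$ has dimension $b_0(X_t)-1$. In degree $j\ge1$, by the exact sequence of the pair and excision, it is a quotient of
$$H_{j+1}(M,X_t)\cong H_{j+1}(Y_t,f^{-1}(t)).$$
This group vanishes for $j\ge2$. For $j=1$ its dimension is at most $b_0(Y_t)$, since on a connected triangulated surface a $2$-cycle relative to the boundary is determined by the coefficient of one triangle. Therefore
\begin{equation}\label{kernel}
1+\dim K_t\le b_0(X_t)+b_0(Y_t)=m(t).
\end{equation}

Now let $h$ be a Morse function with $\max|f-h|<\varepsilon\le1$, and let $I_0,I_1,\dots$ be its intervals. Shorten them to $J_i=\{t:\ [t-\varepsilon,t+\varepsilon]\subset I_i\}$. Note that $J_0\subset(\min f,\max f)$, and that for every $t$
$$\{h<t-\varepsilon\}\subset X_t\subset\{h<t+\varepsilon\}.$$
Suppose that $t$ lies in exactly $p$ of the intervals $J_1,J_2,\dots$. The corresponding bars give a $p$-dimensional subspace of $H_*(\{h<t-\varepsilon\})$. This subspace injects into $H_*(\{h<t+\varepsilon\})$, and hence into $H_*(X_t)$. It maps to zero in $H_*(M)$, since the bars are finite. Thus $p\le\dim K_t$.

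By \eqref{kernel}, the intervals $J_0,J_1,\dots$ cover each regular level $t$ at most $m(t)$ times, and they contain no point outside $[\min f,\max f]$. Each set $I_i\setminus J_i$ has measure at most $2\varepsilon$, so
$$
\Phi_{u,k}(h)\le\int_{\min f}^{\max f}u(t)\,m(t)\,dt+2\varepsilon(k+1)\max_{[\min f-1,\,\max f+1]}u.
$$
Apply this to the functions $h_n$ in \eqref{def}. Letting $n\to\infty$, then $\varepsilon\to0$, and finally $k\to\infty$ proves the proposition. \qed

\begin{rem}
The Morse functions $h_n$ need only be uniformly close to $f$. In contrast with \cite[Section 3.2]{PPS}, no control of $\Delta h_n$ is required. This is useful when the normal derivative of $f$ changes sign along a boundary circle, since then $f$ is not even a $C^1$-limit of Morse functions in the above sense.
\end{rem}

\section{Proofs of the two classical lemmas}

\subsection{Proof of Lemma \ref{iso}}\label{proof-iso}
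A surface with boundary embeds isometrically into a closed connected surface of at least twice its area, so we may assume that $M$ is closed. Choose $r,C>0$ such that every geodesic disc of radius $\rho\le r$ is embedded and has area at most $C\rho^2$. Let $\partial\Omega$ consist of circles $\gamma_i$ of lengths $L_i$, and put $L=\sum L_i$. If $L\ge r$, then $\sigma(\Omega)\le\sigma(M)r^{-2}L^2$.

If $L<r$, each $\gamma_i$ lies in a geodesic disc of radius $L_i$, and so bounds a region $D_i$ of area at most $CL_i^2$. The sum of characteristic functions $\chi_\Omega+\sum\chi_{D_i}$ has constant parity on $M\setminus\partial\Omega$, because crossing a circle $\gamma_i$ changes exactly two of its terms. Hence $\bigcup D_i$ contains either $\Omega$ or $M\setminus\overline\Omega$. Since $\sigma(\Omega)\le\sigma(M\setminus\overline\Omega)$, in both cases $\sigma(\Omega)\le C\sum L_i^2\le CL^2$. \qed

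\subsection{Proof of Lemma \ref{max}}\label{proof-max}
For $\alpha\ge0$, the set $E_\alpha=\{\varphi^*>\alpha\}$ is the union of those $\Omega\in\mathcal D$ for which $\varphi_\Omega>\alpha$. In particular it is open, so $\varphi^*$ is Borel. A compact set $A\subset E_\alpha$ is covered by finitely many such $\Omega$, and the maximal ones among them are disjoint. Summing over these gives $\alpha\,\sigma(A)\le\int_{E_\alpha}\varphi\,d\sigma$. Taking the supremum over $A$, we get
$$\alpha\,\sigma(E_\alpha)\le\int_{E_\alpha}\varphi\,d\sigma.$$
Integration over $\alpha\in(0,\infty)$ yields
$$\tfrac12\|\varphi^*\|^2\le\int_M\varphi\,\varphi^*\,d\sigma\le\|\varphi\|\,\|\varphi^*\|.$$
Since $\varphi^*\le\max\varphi$, the norm $\|\varphi^*\|$ is finite, and the lemma follows. \qed

\end{document}
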